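\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PW}{\mathbf{P}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Magn}{\mathsf{Magn}}
\newcommand{\Pill}{\mathsf{Pill}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\eqm}{\equiv_{\mathsf{m}}}
\newcommand{\eqp}{\equiv_{\mathsf{p}}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}

\title{Clones of pigmented magnets and pillars for all parameters\\
and their finite presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
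Giraudo attached to a monoid $\M$ and to integers $k, l \geq 0$ two clones,
$\Magn_{k,l}(\M)$ and $\Pill_{k,l}(\M)$, which record the first $k$ and the last $l$
occurrences of each variable in a word. He described and presented them for $k = l = 1$ and
asked for the general case. We give normal forms and presentations for all $k$, $l$, and
$\M$, and we characterize the triples for which a finite presentation exists. For finite
$\M$, the clone $\Pill_{k,l}(\M)$ is always finitely presented, whereas $\Magn_{k,l}(\M)$ is
finitely presented if and only if $\min\{k, l\} \leq 1$. In the remaining cases it does not
even have an irredundant basis of equations. The main tool is an encoding of equivalent
words by a distributive lattice of paths.
\end{abstract}

\section{Introduction}
An equational theory raises two basic problems. One is to choose a computable representative
in each class of equivalent terms. The other is to find axioms, finitely many if possible.
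In the language of clones, these are the problems of describing and of presenting a clone.

Giraudo~\cite{Gir23} studied both problems for quotients of a clone $\PW(\M)$ of words whose
letters carry pigments taken in a monoid $\M$. In the quotient $\Magn_{k,l}(\M)$, two words
are identified if they have the same subword of first $k$ occurrences and the same subword
of last $l$ occurrences of the variables. In $\Pill_{k,l}(\M)$, they must also have the same
multiset of letters. The main theorems of~\cite{Gir23} on these quotients give descriptions
and presentations for $k = l = 1$, a case which includes regular bands. The case where one
parameter is zero is also treated there, under the names of arrangements and stalactites.
The extension to arbitrary parameters is the last open question of that paper. For trivial
pigments and $k = l = 1$, the pillar congruence is the meet of the stalactic
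congruence~\cite{HNT08} and of its dual. Its combinatorics and identities were studied by
Aird and Ribeiro~\cite{AR23}, and versions with an involution by Han, Zhang, and
Luo~\cite{HZL26}. We know of no earlier treatment of the other parameters.

We answer the question for all $k$, $l$, and $\M$. A pillar class is the set of linear
extensions of a poset, and two shapes of equations suffice to present $\Pill_{k,l}(\M)$.
Magnets are harder, because the first $k$ and the last $l$ occurrences of a variable may
overlap, and the overlaps of different variables constrain one another. We show that the
reduced words of a magnet class are the paths of a planar graph. The highest path gives a
shortest representative. The lowest one is reached by an operation that we call unzipping,
and this gives a presentation.

We then determine when finitely many equations suffice. If $k, l \geq 2$, the clone
$\Magn_{k,l}(\M)$ needs equations in unboundedly many variables, whatever $\M$ is. Thus the
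presentation known for $k = l = 1$ has no finite analogue. If moreover $\M$ is finite, every
basis of equations contains a redundant equation. In all other cases the answer depends on a
condition $\Delta$ on the diagonal action of $\M$ on its powers, which every finite monoid
satisfies. For $(k,l) \ne (0,0)$, the clone $\Magn_{k,l}(\M)$ is finitely presented if and
only if $\min\{k,l\} \leq 1$ and $\M$ is finitely presented and satisfies
$\Delta(\max\{k,l\})$. The clone $\Pill_{k,l}(\M)$ is finitely presented if and only if $\M$
is finitely presented and satisfies $\Delta(k+l+1)$ and $\Delta(k+1,l+1)$.

Several ingredients come from earlier work. Sorting by transpositions of adjacent
occurrences is a standard technique~\cite{CF69,Sap15b}. The method of exhibiting a word that
no short identity can modify goes back to Perkins~\cite{Per69} and is systematized by
O.~Sapir~\cite{Sap15a}. We apply it to a chain of overlapping variables, a pattern due to
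Lee and to Lee and Zhang (see the account in~\cite{JL18}). Finite semigroups without
irredundant bases are known to exist~\cite{Lee18}, as are finitely based finite monoids
whose product is not finitely based~\cite{Sap15a}. The conditions $\Delta$ are variants of
the finite generation of diagonal acts studied in~\cite{RRT01,GR05}.

Section~\ref{sec:words} recalls the clones and sets up derivations.
Section~\ref{sec:pillars} treats pillars (Theorems~\ref{thm:pill_description}
and~\ref{thm:pill_presentation}) and Section~\ref{sec:magnets} treats magnets
(Theorems~\ref{thm:magn_description} and~\ref{thm:magn_presentation}).
Section~\ref{sec:finite} proves the absence of irredundant bases
(Theorem~\ref{thm:irredundant}) and the two criteria above (Theorems~\ref{thm:pill_finite}
and~\ref{thm:magn_finite}). Two remaining questions are stated at the end.

\subsubsection*{General notations and conventions}
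The length of a word $p$ is $|p|$, its $i$-th letter is $p(i)$, and $p(i,j)$ is the factor
$p(i) \dots p(j)$, which is the empty word $\epsilon$ if $j < i$. We write $(p)^r$ for the
concatenation of $r$ copies of $p$. Throughout, $\M$ is a monoid with unit $\e$, equipped
with an arbitrary total order, and $k, l$ are nonnegative integers. Our $l$ is the $k'$
of~\cite{Gir23}.

\section{Pigmented words and their equations} \label{sec:words}
We recall what we need from~\cite{Gir23} and prove two elementary lemmas.

\subsection{The clone of pigmented words}

\subsubsection{Superposition}
A \emph{letter} $x^\alpha$ consists of a positive integer $x$, its \emph{value}, and of an
element $\alpha \in \M$, its \emph{pigment}. We abbreviate $x^\e$ to $x$. An
\emph{$x$-letter} is a letter of value $x$, and $|p|_x$ is the number of $x$-letters of $p$.
The set $\PW(\M)(n)$ of words of \emph{arity} $n$ consists of the words with values in
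$\{1, \dots, n\}$. For $\mu \in \M$, the word $\mu \cdot p$ is obtained by multiplying every
pigment of $p$ on the left by $\mu$. The superposition
\begin{equation}
    x_1^{\alpha_1} \dots x_s^{\alpha_s} [r_1, \dots, r_n]
    := (\alpha_1 \cdot r_{x_1}) \dots (\alpha_s \cdot r_{x_s})
\end{equation}
makes $\PW(\M)$ a clone whose projections are the letters $x^\e$. \emph{Erasing} a value
means substituting $\epsilon$ for it. By~\cite[Section~3]{Gir23}, $\PW(\M)$ is presented by
the axioms of \emph{$\M$-pigmented monoids}, which are the monoids with a left action of
$\M$ by endomorphisms.

\subsubsection{Derivations}
An \emph{equation} $p \approx q$ is a pair of words of the same arity. It \emph{follows}
from a set $\Sigma$ of equations if it belongs to the clone congruence generated by
$\Sigma$. We call $\Sigma$ a \emph{basis} of this congruence. A \emph{step} using $p \approx
q$ is the replacement of either of the words
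\begin{equation} \label{equ:step}
    a \, (\mu \cdot p[r_1, \dots, r_n]) \, b,
    \qquad
    a \, (\mu \cdot q[r_1, \dots, r_n]) \, b
\end{equation}
by the other, where $\mu \in \M$ and $a, b, r_1, \dots, r_n$ are words of a common arity.

\begin{lemma} \label{lem:steps}
An equation follows from $\Sigma$ if and only if its two sides are joined by a finite
sequence of steps using equations of $\Sigma$.
\end{lemma}
\begin{proof}
Since $a (\mu \cdot w) b = 1\, 2^\mu\, 3\,[a, w, b]$, every step stays in a class of the
congruence generated by $\Sigma$. Conversely, steps are sent to steps by concatenation with
a fixed word, by the action of $\M$, and by the maps $w \mapsto w[s_1, \dots, s_m]$. The
equivalence relation that they generate is therefore a clone congruence, and it contains
$\Sigma$.
\end{proof}

\subsubsection{Presentations and $\PS$-symbols} \label{subsubsec:presentations}
Let $\equiv$ be a clone congruence of $\PW(\M)$. Adding a basis of $\equiv$ to the axioms of
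$\M$-pigmented monoids gives a presentation of $\PW(\M)/_{\equiv}$. A \emph{$\PS$-symbol}
for $\equiv$ is a map that sends each word to an equivalent word and is constant on classes.
The quotient is then isomorphic to the image of this map, where superposition is computed in
$\PW(\M)$ and followed by the $\PS$-symbol~\cite[Sections~3.3 and~4.1]{Gir23}.

A clone is \emph{finitely presented} if it has a presentation with finitely many generators
and equations. For a nontrivial quotient of $\PW(\M)$, finiteness of the set of equations
already implies finiteness of the set of generators. Indeed, there is a single element of
arity $0$, so $h(o, \dots, o) = o$ holds for every generator $h$ and a fixed closed term
$o$. If $h$ occurred neither in $o$ nor in the equations, we could violate this by
reinterpreting $h$ in a nontrivial algebra. Thus our notion agrees with the finite
equational axiomatizability of~\cite{Gir23}.

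\subsection{Magnet and pillar congruences}

\subsubsection{Clone construction}
A position of value $x$ in a word $p$ is a \emph{left witness} if fewer than $k$ $x$-letters
precede it, and a \emph{right witness} if fewer than $l$ $x$-letters follow it. Let
$\first(p)$ and $\last(p)$ be the subwords formed by the left and by the right witnesses. We
identify the witnesses with the corresponding positions of these subwords.

Write $p \eqm q$ if $p$ and $q$ have the same arity, $\first(p) = \first(q)$, and $\last(p)
= \last(q)$. Write $p \eqp q$ if in addition they have the same multiset of letters. Both
relations are clone congruences~\cite[Sections~4.2, 5.1, and~5.3]{Gir23}, and
\begin{equation}
    \Magn_{k,l}(\M) := \PW(\M)/_{\eqm},
    \qquad
    \Pill_{k,l}(\M) := \PW(\M)/_{\eqp}.
\end{equation}
Taking mirror images is an automorphism of $\PW(\M)$ which exchanges the roles of $k$
and~$l$.

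\subsubsection{Types of positions}
The \emph{type} of a position is \emph{left} if it is only a left witness, \emph{right} if
it is only a right witness, \emph{double} if it is both, and \emph{idle} if it is neither.
The $i$-th $x$-letter of $p$ is a left witness when $i \leq k$ and a right witness when $i >
|p|_x - l$. So the left $x$-letters come first, then either double or idle ones, and then
the right ones. The number $d_x(p)$ of double $x$-letters depends only on $|p|_x$ and is at
most $\min\{k,l\}$. A word is \emph{reduced} if it has no idle position. We shall use the
following consequences of these definitions.
\begin{enumerate}[label=(F\arabic*)]
    \item \label{fact:delete}
    Deleting an idle letter preserves the types of the other letters, and hence the
    $\eqm$-class.
    \item \label{fact:rare}
    If $p \eqm q$ and $|p|_x < \max\{k,l\}$, then $|q|_x = |p|_x$.
    \item \label{fact:content}
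    The $x$-letters of a reduced word $p$ are those of $\first(p)$, followed by all but the
    first $d_x(p)$ of those of $\last(p)$. Hence, if $p \eqm q$ are reduced and $d_x(p) =
    d_x(q)$ for all $x$, then $p \eqp q$.
\end{enumerate}

\begin{lemma} \label{lem:count}
Let $p$ be a word and let $x \ne y$ be values.
\begin{enumerate}[label=(\roman*)]
    \item Suppose that a double $x$-letter is preceded by exactly $a < k$ $y$-letters in
    $\first(p)$ and followed by exactly $b < l$ $y$-letters in $\last(p)$. Then $|p|_y = a +
    b$.
    \item Suppose that $p \eqm q$, that $|p|_x = |q|_x$, and that in $p$ a double $x$-letter
    lies between two double $y$-letters. Then $|p|_y = |q|_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a'$ $y$-letters precede the given position in $p$, then $a = \min\{a', k\}$, so $a' =
a$. The same holds on the right, which proves~(i). In~(ii), the given $x$-letter satisfies
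the hypothesis of~(i). Since $|p|_x = |q|_x$, the $x$-letter of the same rank in $q$ is
double and occupies the same positions in $\first(q) = \first(p)$ and in $\last(q) =
\last(p)$. So~(i) gives the same count in both words.
\end{proof}

\subsubsection{Local equations}
A \emph{separator} is a letter of pigment $\e$ whose value occurs nowhere else in the word.
For a value $x$ and $\alpha \in \M^r$, put
\begin{equation}
    \lambda_x(\alpha) := x^{\alpha_1} t_1 \dots x^{\alpha_r} t_r,
    \qquad
    \rho_x(\alpha) := t'_1 x^{\alpha_1} \dots t'_r x^{\alpha_r},
\end{equation}
where the $t_i$ and $t'_i$ are separators, the same on both sides of an equation. Fix values
$x \ne y$. For $\alpha \in \M^k$, $\beta \in \M^l$, and $\gamma, \delta \in \M$, consider
\begin{align}
    \lambda_x(\alpha) \, x^\gamma y \, \rho_x(\beta)
    & \approx \lambda_x(\alpha) \, y \, x^\gamma \rho_x(\beta),
    \tag{T1} \label{equ:T1} \\
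    \lambda_x(\alpha) \, x^\gamma y^\delta \rho_y(\beta)
    & \approx \lambda_x(\alpha) \, y^\delta x^\gamma \rho_y(\beta),
    \tag{T2} \label{equ:T2} \\
    \lambda_x(\alpha) \, x^\gamma \rho_x(\beta)
    & \approx \lambda_x(\alpha) \, \rho_x(\beta).
    \tag{D} \label{equ:D}
\end{align}
When $k, l \geq 1$, consider also, for $\alpha \in \M^{k-1}$, $\beta \in \M^{l-1}$, and
$\gamma \in \M$,
\begin{equation}
    \lambda_x(\alpha) \, x^\gamma \rho_x(\beta)
    \approx \lambda_x(\alpha) \, x^\gamma x^\gamma \rho_x(\beta).
    \tag{E} \label{equ:E}
\end{equation}
Each label denotes the family obtained from all choices of pigments. Reading off the
witnesses shows that \eqref{equ:T1} and~\eqref{equ:T2} hold for $\eqp$, and that all four
families hold for $\eqm$. A step using~\eqref{equ:D} can delete any idle letter.

\section{On pigmented pillars} \label{sec:pillars}
Words in the same pillar class are rearrangements of one another. We determine which
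rearrangements occur, and deduce a description and a presentation.

\subsection{Equivalence relation}
Two positions of a word are \emph{linked} if both are left witnesses, or both are right
witnesses, or they have the same value and are not both idle. A rearrangement of the
positions is \emph{allowed} if it keeps the relative order of every linked pair.

\begin{lemma} \label{lem:linked}
Allowed rearrangements preserve types. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item $p \eqp q$;
    \item $q$ is obtained from $p$ by an allowed rearrangement;
    \item $q$ is obtained from $p$ by successive transpositions of adjacent unlinked
    positions.
\end{enumerate}
\end{lemma}
\begin{proof}
In an allowed rearrangement, a position which is not idle keeps its rank among the positions
of its value. Types are therefore preserved, and so are $\first$ and $\last$. In particular,
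(iii) implies~(i).

Assume~(i). Match each $x$-letter of $p$ which is not idle with the $x$-letter of the same
rank in $q$. These have the same type, and the same pigment since it can be read in $\first$
or in $\last$. The idle $x$-letters of $p$ and $q$ then form equal multisets, and we match
them so as to respect pigments. This matching keeps the order of linked pairs, which
proves~(ii).

Assume~(ii). As long as the target arrangement is not reached, some two adjacent positions
are in the wrong order. They are unlinked, and transposing them preserves types and
decreases the number of inversions. This proves~(iii).
\end{proof}

\subsection{$\PS$-symbol algorithm and description}
Let $\PS_{\mathsf p}(p)$ be obtained from $p$ as follows, all types being those in $p$.
\begin{enumerate}
    \item Remove the idle letters.
    \item In each maximal factor without double positions, put the left letters before the
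    right letters, keeping the order within each of these two types.
    \item If $k \geq 1$, reinsert for each $x$ the idle $x$-letters, sorted by pigment, just
    after the $k$-th $x$-letter. If $k = 0$, put all idle letters at the beginning, sorted
    by value and then by pigment.
\end{enumerate}
For example, if $(k,l) = (2,1)$, then $\PS_{\mathsf p}(1212131323) = 1211233123$.

A \emph{$(k,l)$-pillar} is a word in which no right position is immediately followed by a
left position, and whose idle letters are placed and sorted as in the third step.

\begin{theorem} \label{thm:pill_description}
For all $\M$, $k$, and $l$, the map $\PS_{\mathsf p}$ is a $\PS$-symbol for $\eqp$, and its
image is the set of $(k,l)$-pillars. Hence $\Pill_{k,l}(\M)$ is isomorphic to a clone on the
$(k,l)$-pillars.
\end{theorem}
\begin{proof}
The left $x$-letters already precede the right $x$-letters in $p$, and a value with idle
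letters has no double letter. So the algorithm performs an allowed rearrangement. By
Lemma~\ref{lem:linked}, its output is equivalent to $p$ and is a pillar.

The numbers $|p|_x$ determine which positions of $\first(p)$ and of $\last(p)$ are double.
Write $\first(p) = a_0 c_1 a_1 \dots c_r a_r$ and $\last(p) = b_0 c_1 b_1 \dots c_r b_r$,
where the $c_i$ are the double letters. The second step produces $a_0 b_0 c_1 a_1 b_1 \dots
c_r a_r b_r$. This word and the multiset of idle letters depend only on the class of $p$, so
the same is true of $\PS_{\mathsf p}(p)$.

Finally, in a pillar each maximal factor of idle letters is a prefix or follows a left
position. Removing these factors thus puts no right position immediately before a left one,
and the algorithm fixes the pillar.
\end{proof}

\subsection{Presentation}

\begin{theorem} \label{thm:pill_presentation}
For all $\M$, $k$, and $l$, the clone $\Pill_{k,l}(\M)$ is presented by the axioms of
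$\M$-pigmented monoids together with \eqref{equ:T1} and~\eqref{equ:T2}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:linked}, it suffices to realize the transposition of two adjacent unlinked
positions. Suppose that one of them is idle, of value $x$. The first $k$ and the last $l$
$x$-letters are linked to it, so they lie respectively before and after the pair. The
transposition is then a step using~\eqref{equ:T1}. Otherwise, one position is right, of
value $x$, and the other is left, of value $y \ne x$. At least $k$ $x$-letters precede the
pair and at least $l$ $y$-letters follow it, so the transposition is a step
using~\eqref{equ:T2}.
\end{proof}

For $k = l = 1$, these are the equations of~\cite[Section~5.3]{Gir23}.

\section{On pigmented magnets} \label{sec:magnets}
By~\ref{fact:delete}, every $\eqm$-class contains reduced words. We encode all of them at
once by paths.

\subsection{Equivalence relation}
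Let $f$ and $g$ be words of the same arity with $|f|_x \leq k$ and $|g|_x \leq l$ for all
$x$. The directed graph $\Gamma(f,g)$ has as vertices the integer points $(i,j)$ with $0
\leq i \leq |f|$ and $0 \leq j \leq |g|$. Its labeled edges are:
\begin{itemize}
    \item a \emph{horizontal} edge $(i-1,j) \to (i,j)$ labeled $f(i)$, if the value of
    $f(i)$ occurs $l$ times in $g(j+1,|g|)$;
    \item a \emph{vertical} edge $(i,j-1) \to (i,j)$ labeled $g(j)$, if the value of $g(j)$
    occurs $k$ times in $f(1,i)$;
    \item a \emph{diagonal} edge $(i-1,j-1) \to (i,j)$ labeled $f(i)$, if $f(i) = g(j)$.
\end{itemize}
An \emph{$x$-edge} is an edge labeled by an $x$-letter. A \emph{path} always goes from
$(0,0)$ to $(|f|,|g|)$.

\begin{lemma} \label{lem:paths}
Reading labels is a bijection from the paths of $\Gamma(f,g)$ to the reduced words $p$ with
$\first(p) = f$ and $\last(p) = g$. Horizontal, vertical, and diagonal edges correspond
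respectively to left, right, and double positions.
\end{lemma}
\begin{proof}
Given such a word $p$, send each prefix to the pair formed by the numbers of left and of
right witnesses of $p$ that it contains. A left position is followed by $l$ right witnesses
of its value, and a right position is preceded by $k$ left witnesses of its value. We
therefore get a path labeled by $p$.

Conversely, let $p$ be the label of a path. After a vertical $x$-edge, no $x$-letter of $f$
remains to be read. So the nonvertical $x$-edges come first among the $x$-edges. There are
$|f|_x \leq k$ of them, and exactly $k$ if the path has a vertical $x$-edge. Thus the
nonvertical edges are exactly the left witnesses of $p$. Symmetrically, the nonhorizontal
edges are exactly the right witnesses. Hence $p$ is reduced, $\first(p) = f$, $\last(p) =
g$, and the two constructions are mutually inverse.
\end{proof}

View a path as the graph of the piecewise linear function $i + j \mapsto j - i$, and order
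paths by pointwise comparison of these functions.

\begin{proposition} \label{prop:lattice}
The reduced words of an $\eqm$-class form a finite distributive lattice for the order of
their paths. Each function $d_x$ is weakly increasing on this lattice.
\end{proposition}
\begin{proof}
Distinct edges meet only at endpoints, so two paths can cross only at a common vertex. Their
pointwise minimum and maximum are therefore paths, which proves the first assertion. If $x$
does not occur in $f$, then $d_x = 0$. Otherwise, let $f(i)$ be the last $x$-letter of $f$
and let $(i,j)$ be the first vertex of the path with abscissa $i$. All diagonal $x$-edges
come before this vertex and all vertical $x$-edges come after it. So $d_x = |g(1,j)|_x$, and
$j$ weakly increases when the path is raised.
\end{proof}

For example, for $k = l = 2$ the class of $1212$ contains six reduced words:
\begin{equation}
    1212, \quad 121212, \quad 1211212, \quad 1212212, \quad 12112212, \quad 12121212.
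\end{equation}
They are listed from the highest to the lowest, the third and the fourth being incomparable.

\subsection{$\PS$-symbol algorithm and description}
A \emph{$(k,l)$-magnet} is a reduced word whose path is the highest one of its graph. Define
$\PS_{\mathsf m}(p)$ as follows. Build $\Gamma(\first(p), \last(p))$ and discard the
vertices from which the final vertex cannot be reached. Then walk from $(0,0)$, choosing a
vertical edge if possible, otherwise a diagonal edge, and otherwise a horizontal edge.
Output the label of this walk. The graph has $O(|p|^2)$ vertices and edges.

\begin{theorem} \label{thm:magn_description}
For all $\M$, $k$, and $l$, the map $\PS_{\mathsf m}$ is a $\PS$-symbol for $\eqm$, and its
image is the set of $(k,l)$-magnets. Hence $\Magn_{k,l}(\M)$ is isomorphic to a clone on the
$(k,l)$-magnets. Moreover, if $p$ is a magnet and $q \eqm p$, then $|p|_x \leq |q|_x$ for
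every value $x$.
\end{theorem}
\begin{proof}
The graph depends only on the class, and it has a highest path by
Proposition~\ref{prop:lattice}. If the walk left this path, it would do so by a higher edge
which extends to a path, a contradiction. Lemma~\ref{lem:paths} now gives the first
assertions. For the last one, we may assume by~\ref{fact:delete} that $q$ is reduced. Then
$|q|_x = |\first(q)|_x + |\last(q)|_x - d_x(q)$, and $d_x(q) \leq d_x(p)$ by
Proposition~\ref{prop:lattice}.
\end{proof}

For $k = l = 1$, each of the three rules of~\cite[Section~5.1]{Gir23}, when it applies to a
reduced word, raises its path. Our magnets are therefore irreducible for these rules, and
they coincide with the magnets defined there.

\subsection{Enumeration}
For $k = l = 1$, an exact formula is given in~\cite{Gir23}. In general we obtain an
asymptotic one.

\begin{proposition} \label{prop:enumeration}
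If $\M$ has $m < \infty$ elements and $k, l \geq 1$, then, as $n \to \infty$,
\begin{equation}
    \# \Magn_{k,l}(\M)(n) \sim T_n := m^{(k+l)n} \, \frac{(kn)! \, (ln)!}{(k! \, l!)^n}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume $k \geq l$. We count the pairs $(f,g)$ which are \emph{realized}, that is,
equal to $(\first(p), \last(p))$ for some $p$. For such a pair, put $c_x := |f|_x$, so that
$|g|_x = \min\{c_x, l\}$. There are $T_n$ pairs with $c_x = k$ for all $x$, and each is
realized by the word $fg$.

For any other vector $c$, put $a := kn - |f| \geq 1$ and $b := ln - |g|$. Since $N!/(N-a)!
\geq (N/3)^a$ and $k!/c_x! \leq k^{k-c_x}$, and similarly for $g$, the number of all pairs
with these numbers of occurrences is at most $(3/n)^{a+b} \, T_n$. At most
$\binom{n+a-1}{a} \leq ((k+1)n)^a/a!$ vectors have a given $a$. For $n \geq 3$, their total
contribution is thus at most $T_n (3k+3)^a/a!$. By dominated convergence, it suffices to
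gain a factor tending to $0$ uniformly in $c$. If $b \geq 1$, the factor $3/n$ is available.

If $b = 0$, choose $x$ with $l \leq c_x < k$. In a word realizing $(f,g)$, the last
$x$-letter is double. So no value $y$ can have all its letters after all $x$-letters in $f$
and before all $x$-letters in $g$. Generate a uniformly random pair by ordering the letters
according to independent uniform labels in $[0,1]$. Let $\xi$ be the greatest label of an
$x$-letter of $f$ and $\eta$ the least label of an $x$-letter of $g$. Given $\xi$ and
$\eta$, the forbidden events for the $n - 1$ values $y$ are independent, each with
probability at least $(1-\xi)^k \eta^l$. The proportion of realized pairs is therefore at
most the expectation of $(1 - (1-\xi)^k \eta^l)^{n-1}$. This tends to $0$, uniformly in $c$
since the law of $(\xi, \eta)$ depends only on $c_x$.
\end{proof}

\subsection{Presentation}

\subsubsection{Unzipping}
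Let $uvw$ be a reduced word. Denote by $v_\LL$ and $v_\RR$ the subwords of $v$ formed by the
positions which are respectively left and right witnesses of $uvw$. The triple $(u,v,w)$ is
\emph{admissible} if every value $x$ having a double position in $v$ satisfies
\begin{equation} \label{equ:admissible}
    |uv|_x \geq k \quad \text{and} \quad |vw|_x \geq l.
\end{equation}
The \emph{unzipping equation} of an admissible triple is
\begin{equation}
    u \, v \, w \approx u \, v_\LL \, v_\RR \, w. \tag{U} \label{equ:U}
\end{equation}

\begin{lemma} \label{lem:unzip}
The right-hand side of~\eqref{equ:U} is a reduced word, $\eqm$-equivalent to $uvw$, whose
path is weakly lower. Every reduced word which is not the lowest of its class is the
left-hand side of an unzipping equation with distinct sides.
\end{lemma}
\begin{proof}
Put $f := \first(uvw)$ and $g := \last(uvw)$. Let the section of the path labeled by $v$ go
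from $(i_0,j_0)$ to $(i_1,j_1)$. A value $x$ of $v_\LL$ has a left or a double position in
$v$, and in both cases $|vw|_x \geq l$. So it occurs $l$ times in $g(j_0+1,|g|)$, and all
horizontal edges from $(i_0,j_0)$ to $(i_1,j_0)$ exist. Symmetrically, all vertical edges
from $(i_1,j_0)$ to $(i_1,j_1)$ exist. These edges form the lowest possible section between
the two vertices, and its label is $v_\LL v_\RR$. This proves the first assertion.

Now let $p$ be reduced and not the lowest of its class. Choose two consecutive common
vertices $(i_0,j_0)$ and $(i_1,j_1)$ of its path and of the lowest path, between which the
paths differ. The two sections between these vertices share no edge. Write $p = uvw$, where
$v$ labels the section of $p$, and let $x$ have a double position in $v$.

Suppose that $|uv|_x < k$. Then $|f(1,i_1)|_x < k$, so neither section has a vertical
$x$-edge. As $x$ occurs in $g(j_0+1,j_1)$, both sections have a diagonal $x$-edge. No
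horizontal $x$-edge can follow a diagonal one, so the last $x$-edge of each section is
diagonal. In both sections it reads the last $x$-letter of $f(i_0+1,i_1)$ and the last
$x$-letter of $g(j_0+1,j_1)$. The sections thus share an edge, a contradiction. Hence
$|uv|_x \geq k$, and symmetrically $|vw|_x \geq l$.

So $(u,v,w)$ is admissible. Unzipping replaces the section of $p$ by the lowest possible
one, and therefore changes $p$.
\end{proof}

\subsubsection{Equations of magnets}
The next lemma describes what can be done without~\eqref{equ:U}.

\begin{lemma} \label{lem:local}
Let $p \eqm q$. Suppose that for each value $x$, the numbers $d_x(p)$ and $d_x(q)$ are equal
or are both at most $1$. Then $p \approx q$ follows from \eqref{equ:D}, \eqref{equ:T2},
and~\eqref{equ:E}.
\end{lemma}
\begin{proof}
Using~\eqref{equ:D}, we may assume that both words are reduced. Suppose that $d_x(p) = 1$
and $d_x(q) = 0$. Then $x$ occurs in $\first(q)$ and in $\last(q)$, so it has a left and a
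right position in $q$. Hence $|\first(p)|_x = k$ and $|\last(p)|_x = l$. The double
$x$-letter of $p$ is thus preceded by $k-1$ and followed by $l-1$ $x$-letters. Duplicating
it by~\eqref{equ:E} gives a reduced word with $d_x = 0$ and changes no other $d_y$. Doing
this in either word wherever needed, we obtain $p \eqp q$ by~\ref{fact:content}. As there is
no idle position, the proof of Theorem~\ref{thm:pill_presentation} joins $p$ to $q$ using
only~\eqref{equ:T2}.
\end{proof}

\begin{theorem} \label{thm:magn_presentation}
For all $\M$, $k$, and $l$, the clone $\Magn_{k,l}(\M)$ is presented by the axioms of
$\M$-pigmented monoids together with \eqref{equ:D} and~\eqref{equ:U}. If $\min\{k,l\} = 1$,
then \eqref{equ:U} can be replaced by \eqref{equ:T2} and~\eqref{equ:E}. If $\min\{k,l\} =
0$, it can be omitted.
\end{theorem}
\begin{proof}
All these equations hold for $\eqm$. Any word can be reduced using~\eqref{equ:D}. By
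Lemma~\ref{lem:unzip} and the finiteness of the lattice, successive unzippings then lead to
the lowest reduced word of the class. This proves the first assertion. The second follows
from Lemma~\ref{lem:local}, since $d_x \leq \min\{k,l\}$. Finally, a reduced word $p$ equals
$\first(p)$ if $l = 0$ and $\last(p)$ if $k = 0$, which gives the third.
\end{proof}

\section{Finite presentations} \label{sec:finite}
The presentations above can be infinite for two reasons: the arities in~\eqref{equ:U} are
unbounded, and $\M$ may be infinite. We examine these in turn.

\subsection{Magnets with both parameters at least two}
In this part, $k, l \geq 2$. Separators are then double, and by~\ref{fact:rare} they remain
separators in every equivalent word.

\subsubsection{Unbounded arities}
For $n \geq 3$ and distinct values $x_1, \dots, x_n$, put
\begin{equation}
    u_n := \prod_{i=1}^{n} \lambda_{x_i}(\underbrace{\e, \dots, \e}_{k-2}),
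    \quad
    v_n := x_1 \, (x_2 x_1) (x_3 x_2) \dots (x_n x_{n-1}) \, x_n,
    \quad
    w_n := \prod_{i=1}^{n} \rho_{x_i}(\underbrace{\e, \dots, \e}_{l-2}),
\end{equation}
all separators being distinct. Each $x_i$ occurs $k + l - 2$ times in $u_n v_n w_n$, and its
double positions are its two positions in $v_n$. The triple is admissible, and its unzipping
equation is
\begin{equation} \label{equ:chain}
    u_n v_n w_n \approx u_n v_n v_n w_n.
\end{equation}

\begin{proposition} \label{prop:unbounded}
For any $\M$ and $k, l \geq 2$, Equation~\eqref{equ:chain} does not follow from the
equations of arity less than $n$ which hold for $\eqm$. In particular, $\eqm$ has no basis
of bounded arity.
\end{proposition}
\begin{proof}
Put $h := u_n v_n w_n$. Consider a step from $h = a (\mu \cdot p[r_1, \dots, r_s]) b$ to $h'
= a (\mu \cdot q[r_1, \dots, r_s]) b$, where $p \eqm q$ and $s < n$. By
Lemma~\ref{lem:steps}, it suffices to show that $h' = h$.

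No two factors of length $2$ of $h$ have the same sequence of values. So $|r_z| \leq 1$
whenever $|p|_z \geq 2$. Since $s < n$, some $x_i$ occurs in none of these words $r_z$. For
all other $z$ we have $|p|_z = |q|_z$ by~\ref{fact:rare}. Therefore $|h'|_{x_i} =
|h|_{x_i}$.

For every $j < n$, the double positions of $x_j$ and of $x_{j+1}$ alternate in $h$. By
Lemma~\ref{lem:count}(ii), equality of the numbers of occurrences spreads from $x_i$ to all
the $x_j$. It holds for the other values by~\ref{fact:rare}. Thus $h'$ is reduced, and $h'
\eqp h$ by~\ref{fact:content}. But all positions of $u_n v_n$ are left witnesses and all
positions of $v_n w_n$ are right witnesses, so any two adjacent positions of $h$ are linked.
Lemma~\ref{lem:linked} gives $h' = h$.
\end{proof}

\subsubsection{Absence of irredundant bases}
A basis is \emph{irredundant} if none of its proper subsets is a basis of the same
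congruence. Write $p \sim q$ if $p \approx q$ follows from \eqref{equ:D}, \eqref{equ:T2},
and~\eqref{equ:E}. The idea of the next proof is to enlarge an admissible triple so that its
unzipping has to happen in a single step.

\begin{lemma} \label{lem:single}
Let $k, l \geq 2$ and let $\Sigma$ be a basis of $\eqm$. Every unzipping equation follows
from \eqref{equ:D}, \eqref{equ:T2}, \eqref{equ:E}, and a single equation of $\Sigma$.
\end{lemma}
\begin{proof}
Let $(u,v,w)$ be admissible and put $r := |v|$. Call \emph{old} the values of $uvw$. With
new values $z_0, \dots, z_r$, put
\begin{equation}
    V := z_0 \; v(1) \, z_1 \; v(2) \, z_2 \dots v(r) \, z_r \; z_0 z_1 \dots z_r.
\end{equation}
Let $U$ and $W$ be obtained from $u \, (z_0 \dots z_r)^{k-2}$ and $(z_0 \dots z_r)^{l-2} \,
w$ by inserting new separators between all consecutive letters and at both ends. In $p :=
UVW$, the old letters keep their types, and the double positions of $z_j$ are its two
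positions in $V$. So $(U,V,W)$ is admissible, and $p \eqm q := U V_\LL V_\RR W$. Note that
$|p|_{z_0} = k + l - 2$ and $|q|_{z_0} = k + l$.

Let $\pi$ erase all new values. It preserves $\eqm$ and the numbers $d_x$ for old $x$, and
$\pi(p) \approx \pi(q)$ is the given equation. For $p' \eqm p$, we prove two claims.
\begin{enumerate}[label={\it (\Roman*)}]
    \item \emph{If $|p'|_{z_0} = k + l - 2$, then $\pi(p') \sim \pi(p)$.} For $j \geq 1$,
    the second $z_0$ of $V$ lies between the two $z_j$ of $V$. By Lemma~\ref{lem:count}(ii)
    and~\ref{fact:rare}, every new value occurs equally often in $p$ and $p'$. So the same
    positions of new value in $\first(p) = \first(p')$ are double in both words. Any two old
    letters of $\first(p)$ have such a position between them. By Lemma~\ref{lem:count}(ii),
    an old value with two double positions in $p$ or in $p'$ occurs equally often in both
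    words. Lemma~\ref{lem:local} gives the claim.

    \item \emph{If $|p'|_{z_0} \ne k + l - 2$, then $\pi(p') \sim \pi(q)$.} Consider a
    double position of $p'$ of old value. Suppose that, as a position of $\first(p') =
    \first(p)$, it comes from a letter of $v$. Then it lies between the two separators which
    border $V$ in $p$. This is true in $\first(p')$, hence in $p'$, hence in $\last(p') =
    \last(p)$. So it also comes from a letter of $v$ as a position of $\last(p)$. It is
    therefore preceded by exactly $k-1$ letters $z_0$ in $\first(p')$ and followed by
    exactly $l-1$ in $\last(p')$. Lemma~\ref{lem:count}(i) gives $|p'|_{z_0} = k + l - 2$, a
    contradiction.

    Thus all double positions of $p'$ of old value come from $u$ or $w$, and any two of them
    have a separator between them. The same reasoning applies to $q$. By
    Lemma~\ref{lem:count}(ii), an old value with two double positions in $p'$ or in $q$
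    occurs equally often in both words. Lemma~\ref{lem:local} gives the claim.
\end{enumerate}
A derivation of $q$ from $p$ using $\Sigma$ contains a step from a word $p'$ as in~(I) to a
word $p''$ as in~(II). If this step uses $\tau \in \Sigma$, then $\pi(p') \approx \pi(p'')$
follows from $\tau$. Since $\pi(p) \sim \pi(p')$ and $\pi(p'') \sim \pi(q)$, the lemma is
proved.
\end{proof}

\begin{theorem} \label{thm:irredundant}
Let $\M$ be finite and $k, l \geq 2$. Every basis $\Sigma$ of $\eqm$ has a finite subset
$\Sigma_0$ such that, for every $n$, the set $\Sigma_0$ and the equations of $\Sigma$ of
arity at least $n$ form a basis. In particular, $\eqm$ has no irredundant basis.
\end{theorem}
\begin{proof}
The families \eqref{equ:D}, \eqref{equ:T2}, and~\eqref{equ:E} are finite, so they follow
from a finite subset $\Sigma_0$ of $\Sigma$. We may assume that $n \geq 3$ exceeds all
arities in $\Sigma_0$.

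Let $(u,v,w)$ be admissible, and write $(u_n,v_n,w_n)$ on values not occurring in $uvw$. The
triple $(u u_n, v v_n, w w_n)$ is admissible. By Lemma~\ref{lem:single}, its unzipping
equation follows from $\Sigma_0$ and one equation $\tau \in \Sigma$. By erasing values, we
deduce from it both~\eqref{equ:chain} and the unzipping equation of $(u,v,w)$.
Proposition~\ref{prop:unbounded} forces $\tau$ to have arity at least $n$. The first
assertion now follows from Theorem~\ref{thm:magn_presentation}.

By Proposition~\ref{prop:unbounded}, $\Sigma$ is infinite. Any equation of $\Sigma \setminus
\Sigma_0$ can be removed, as we see by taking $n$ greater than its arity.
\end{proof}

For trivial pigments, this is a statement about finite monoids. Let $S_k$ be the monoid of
words on two letters in which each letter occurs at most $k$ times, the product being
concatenation followed by deletion of all occurrences of a letter after the $k$-th. For
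example, $S_2$ has $19$ elements.

\begin{corollary}
The monoid $S_k \times S_l^{\mathrm{op}}$ has a finite basis of monoid identities if
$\min\{k,l\} \leq 1$, and has no irredundant basis of monoid identities otherwise.
\end{corollary}
\begin{proof}
Take $\M$ trivial. A word is determined by its restrictions to pairs of values, and $\first$
commutes with these restrictions. Since the kernel of $\first$ is a clone congruence, $S_k$
satisfies $p \approx q$ if and only if $\first(p) = \first(q)$. So the identities of $S_k
\times S_l^{\mathrm{op}}$ are the pairs in $\eqm$, and Theorems~\ref{thm:magn_presentation}
and~\ref{thm:irredundant} apply.
\end{proof}

\subsection{Arbitrary monoids of pigments}
We return to arbitrary $k, l \geq 0$.

\subsubsection{Reduction to bases}

\begin{lemma} \label{lem:reduction}
Let $Q$ be $\Pill_{k,l}$, or $\Magn_{k,l}$ with $(k,l) \ne (0,0)$. The clone $Q(\M)$ is
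finitely presented if and only if $\M$ is finitely presented and the congruence of $\PW(\M)$
defining $Q(\M)$ has a finite basis.
\end{lemma}
\begin{proof}
If $\M$ is finitely presented, an $\M$-pigmented monoid is a monoid with finitely many
endomorphisms subject to finitely many relations. So $\PW(\M)$ is finitely presented, and
the conditions are sufficient.

Conversely, let $Q(\M)$ be finitely presented. Let $A$ be the finite set of pigments
appearing in representatives of its generators. Every class contains a word with pigments in
the submonoid generated by $A$. Since every word equivalent to $1^\alpha$ contains the
letter $1^\alpha$, the set $A$ generates $\M$. So $\PW(\M)$ and $\PW(A^*)$ are finitely
generated. As for any kind of algebras, a surjection from a finitely generated clone onto a
finitely presented one has a finitely generated kernel. This gives the required finite
basis. It also gives a finite basis $\Sigma$ of the kernel of $\PW(A^*) \to Q(\M)$.

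The validity of an equation of $\Sigma$ in $Q(\M)$ is ensured by finitely many equalities
between pigments. So $\Sigma$ holds in $Q(\M')$, where $\M'$ is the quotient of $A^*$ by
finitely many relations of $\M$. If $\alpha, \beta \in A^*$ are equal in $\M$, then
$1^\alpha \approx 1^\beta$ follows from $\Sigma$ and holds in $Q(\M')$, so that $\alpha$ and
$\beta$ are equal in $\M'$. Hence $\M = \M'$.
\end{proof}

\subsubsection{Diagonal conditions}
The monoid $\M$ acts coordinatewise on tuples, on both sides. We say that $\M$ satisfies
$\Delta(m,n)$ if there is a finite set $C \subseteq \M$ such that any $\alpha \in \M^m$ and
$\beta \in \M^n$ can be written simultaneously as
\begin{equation} \label{equ:delta}
    \alpha = \mu \, c \, \nu, \qquad \beta = \mu \, c' \, \nu',
\end{equation}
with $c \in C^m$, $c' \in C^n$, $\nu, \nu' \in \M$, and $\mu$ right invertible, say $\mu
\mu' = \e$. We put $\Delta(m) := \Delta(m,0)$. Finite monoids satisfy all these conditions,
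and every monoid satisfies $\Delta(1,1)$. The conditions weaken when $m$ or $n$ decreases,
and $\Delta(m)$ implies $\Delta(m,1)$ since $\mu \M = \M$.

They are used as follows. Consider an equation in which the pigments of $x$ are given by a
tuple $c$, those of $y$ by a tuple $c'$, and all other letters are separators. Substitute
$x^\nu$ for $x$, $y^{\nu'}$ for $y$, and $t^{\mu'}$ for each separator $t$, and then act by
$\mu$. The result is the equation of the same shape with the pigments~\eqref{equ:delta}. We
call this \emph{recoloring}.

For the converse direction, let $\Sigma$ be a finite basis of $\eqm$ or of $\eqp$, and let
$C$ be the set of its pigments. If a word $h$ is not alone in its class, some step using
$\Sigma$ changes it. In the equation used, erase the values for which $\epsilon$ is
substituted. We obtain a factorization
\begin{equation} \label{equ:first_step}
    h = a \, (\mu \cdot p[r_1, \dots, r_s]) \, b,
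\end{equation}
where $p$ has its pigments in $C$ and is not alone in its class, and $r_z \ne \epsilon$ for
every value $z$ of $p$. Two observations will be used repeatedly. If $|p|_z \geq 2$, then
$r_z$ does not contain the value of a separator of $h$. If the middle factor
of~\eqref{equ:first_step} contains a separator, then $\mu$ is right invertible.

\subsubsection{The criterion for pillars}

\begin{theorem} \label{thm:pill_finite}
For all $\M$, $k$, and $l$, the clone $\Pill_{k,l}(\M)$ is finitely presented if and only if
$\M$ is finitely presented and satisfies $\Delta(k+l+1)$ and $\Delta(k+1,l+1)$.
\end{theorem}
\begin{proof}
Under these two conditions, the families \eqref{equ:T1} and~\eqref{equ:T2} are obtained by
recoloring finitely many of their members. Sufficiency follows from
Theorem~\ref{thm:pill_presentation} and Lemma~\ref{lem:reduction}.

For necessity, Lemma~\ref{lem:reduction} shows that $\M$ is finitely presented and that
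$\eqp$ has a finite basis. We may assume $k + l \geq 1$. By Lemma~\ref{lem:linked}, the word
$p$ in~\eqref{equ:first_step} has two unlinked positions. So one of the following holds:
\begin{enumerate}[label=(\alph*)]
    \item some value $z$ satisfies $|p|_z \geq k + l + 1$;
    \item $k, l \geq 1$, and two distinct values satisfy $|p|_z \geq k + 1$ and $|p|_{z'}
    \geq l + 1$.
\end{enumerate}
In either case, the values mentioned occur at least twice in $p$.

Take for $h$ the left-hand side of~\eqref{equ:T1}. Apart from separators, it consists of $k
+ l + 1$ $x$-letters, so~(b) is impossible. Hence~(a) holds with equality, $r_z = x^\nu$ for
some $\nu$, and $(\alpha, \gamma, \beta) = \mu c \nu$, where $c$ lists the pigments of $z$
in $p$. If $p$ had no other value, it would have one idle position and no unlinked pair. So
it has another value, which produces a separator. Thus $\mu$ is right invertible. This
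proves $\Delta(k+l+1)$, which is all that is needed if $k = 0$ or $l = 0$.

If $k, l \geq 1$, take for $h$ the left-hand side of~\eqref{equ:T2}. No value occurs more
than $k + l$ times in $h$, so~(b) holds. Apart from separators, $h$ has exactly $k + l + 2$
letters. So $r_z$ and $r_{z'}$ are single letters, one of $z, z'$ produces all the
$x$-letters, and the other produces all the $y$-letters. Hence $(\alpha, \gamma) = \mu c
\nu$ and $(\delta, \beta) = \mu c' \nu'$ with $c \in C^{k+1}$ and $c' \in C^{l+1}$. The
middle factor contains all the $x$-letters, and therefore the separator $t_1$. This proves
$\Delta(k+1,l+1)$.
\end{proof}

\subsubsection{The criterion for magnets}
Although \eqref{equ:D} involves $k + l + 1$ pigments, a weaker diagonal condition is enough
here, because letters can be duplicated.

\begin{theorem} \label{thm:magn_finite}
For all $\M$ and $(k,l) \ne (0,0)$, the clone $\Magn_{k,l}(\M)$ is finitely presented if and
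only if $\min\{k,l\} \leq 1$ and $\M$ is finitely presented and satisfies
$\Delta(\max\{k,l\})$.
\end{theorem}
\begin{proof}
By symmetry, assume $k \geq l$, so that $k \geq 1$. By Lemma~\ref{lem:reduction} and
Proposition~\ref{prop:unbounded}, we may assume that $l \leq 1$ and that $\M$ is finitely
presented, with a finite generating set $A$. We must show that $\eqm$ has a finite basis if
and only if $\Delta(k)$ holds. Since $l \leq 1$, the equations
\begin{equation} \label{equ:duplicate}
    \lambda_x(\alpha) \, x^\gamma \approx \lambda_x(\alpha) \, x^\gamma x^\gamma,
    \qquad \alpha \in \M^{k-1}, \ \gamma \in \M,
\end{equation}
hold for $\eqm$. For $l = 1$ they form the family~\eqref{equ:E}.

Suppose that there is a finite basis. As $\Delta(1)$ always holds, let $k \geq 2$.
Apply~\eqref{equ:first_step} to $h := \lambda_x(\alpha) x^\gamma$. By~\ref{fact:rare}, a
word in which every value occurs fewer than $k$ times is alone in its class. So $|p|_z \geq
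k$ for some $z$. Then $r_z = x^\nu$ and $(\alpha, \gamma) = \mu c \nu$ with $c \in C^k$, and
the middle factor contains $t_1$. This proves $\Delta(k)$.

Conversely, assume $\Delta(k)$ with a set $C$. Let $\Sigma$ be the finite set consisting of
\begin{enumerate}[label=(\alph*)]
    \item the equations~\eqref{equ:duplicate} with $(\alpha, \gamma) \in C^k$;
    \item the equation~\eqref{equ:D} in which all pigments are $\e$;
    \item the equations $(x^\nu)^{k+l} \approx (x^\nu)^k \, x^{\nu'} (x^\nu)^l$, where
    $(\nu, \nu')$ is $(\e, a)$ or $(a, \e)$ with $a \in A$;
    \item if $l = 1$ and $k \geq 2$, the equations~\eqref{equ:T2} in which the pigments of
    $x$ are $\e$ and those of $y$ are in $C$.
\end{enumerate}
These hold for $\eqm$. By recoloring, all equations~\eqref{equ:duplicate} follow from~(a).
By substituting $x^\theta$ for $x$, we obtain~(c) for all pairs $(\theta, a\theta)$ and
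$(a\theta, \theta)$. These pairs are the edges of a connected graph on $\M$.

Call an $x$-letter \emph{saturated} if at least $k - 1$ $x$-letters precede it.
By~\eqref{equ:duplicate}, a saturated letter $x^\nu$ can be replaced by any positive number
of copies of itself. By~(c), we can then insert among these copies a letter $x^{\nu'}$, for
any neighbor $\nu'$ of $\nu$, and this letter is again saturated. Following a walk from
$\nu$ to any $\gamma \in \M$, we can thus replace $x^\nu$ by a word which depends only on
$x$, $\nu$, and $\gamma$, and which contains $k$ letters $x^\gamma$. Call this
\emph{expanding} the letter.

On both sides of an arbitrary equation~\eqref{equ:D}, expand $x^{\alpha_k}$, and also
$x^{\beta_1}$ if $l = 1$. The resulting words differ by one letter $x^\gamma$, which has at
least $k$ letters $x^\gamma$ before it and at least $l$ after it. They are joined by a step
using~(b). So~\eqref{equ:D} follows from $\Sigma$. If $l = 0$, then $\Sigma$ is a basis by
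Theorem~\ref{thm:magn_presentation}. If $k = l = 1$, it is a basis because \eqref{equ:D} and
$x \approx xx$ form one~\cite[Section~5.1]{Gir23}.

If $l = 1$ and $k \geq 2$, it remains to derive~\eqref{equ:T2}. By expanding $x^{\alpha_k}$
on both sides, we reduce to the case $\alpha = (\gamma, \dots, \gamma)$. Since $k \geq 2$,
we can write $(\delta, \beta_1) = \mu c \nu$ with $c \in C^2$ and $\mu \mu' = \e$. As
$\gamma = \mu \, \e \, (\mu' \gamma)$, this equation is a recoloring of one in~(d). So
$\Sigma$ is a basis by Theorem~\ref{thm:magn_presentation}.
\end{proof}

\subsubsection{Examples}
For finite $\M$, the criteria say that $\Pill_{k,l}(\M)$ is always finitely presented, and
that $\Magn_{k,l}(\M)$ is finitely presented exactly when $\min\{k,l\} \leq 1$. The same is
true of some infinite monoids. Robertson, Ru\v{s}kuc, and Thomson~\cite{RRT01} constructed
an infinite finitely presented monoid $\M$ such that $\M^2 = (a,b)\M$ for some $a, b \in
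\M$. If $\M^n = c\M$, then $\M^{n+1} = (ca,b)\M$, so this monoid satisfies every condition
$\Delta$. Free monoids and other residually finite monoids behave differently.

\begin{corollary} \label{cor:residually_finite}
Let $\M$ be infinite, finitely presented, and residually finite. Then $\Magn_{k,l}(\M)$ is
finitely presented if and only if $\max\{k,l\} \leq 1$, and $\Pill_{k,l}(\M)$ is finitely
presented if and only if $k = l = 0$.
\end{corollary}
\begin{proof}
The clone $\Magn_{0,0}(\M)$ is trivial. By the two criteria, it suffices to show that
$\Delta(2)$ fails. Suppose that it holds with a set $C$, and put $s := (\# C)^2$. Every
finite quotient $N$ of $\M$ satisfies $\Delta(2)$ with the image of $C$. Let $G$ be the
group of units of $N$, and recall that in a finite monoid every factor of a unit is a unit.
For $g \in G$, an equality $(\e, g) = \mu (c_1, c_2) \nu$ thus gives $g = \mu c_2 c_1^{-1}
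\mu^{-1}$. So $G$ has at most $s$ conjugacy classes. By Landau's theorem~\cite{Lan03}, the
order of a finite group is bounded in terms of its number of conjugacy classes, so $\# G$ is
bounded in terms of $s$. Counting pairs gives $(\# N)^2 \leq \# G \cdot s \cdot \# N$. The
finite quotients of $\M$ therefore have bounded size, which is impossible for an infinite
residually finite monoid.
\end{proof}

The presentations in~\cite{Gir23} have finitely many shapes of equations, with one equation
for each choice of pigments. Corollary~\ref{cor:residually_finite} and
Section~\ref{subsubsec:presentations} show that their finiteness must be understood in this
sense when $\M$ is infinite. For example, $\Pill_{1,1}(\{a,b\}^*)$ has no presentation with
finitely many equations.

\section{Open questions and future work}
Descriptions, presentations, and criteria for finite presentability are now available for
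all parameters. Two finer questions are not settled here.

\subsection*{Exact enumeration of magnets}
Proposition~\ref{prop:enumeration} gives only the leading term of the number of magnets of
arity $n$. By Lemma~\ref{lem:paths}, an exact formula amounts to counting the pairs $(f,g)$
for which $\Gamma(f,g)$ has a path. We do not know a closed formula, even for $k = l = 2$
and trivial pigments.

\subsection*{Comparison of the diagonal conditions}
The two conditions of Theorem~\ref{thm:pill_finite} are both necessary, but one might imply
the other. For groups they are equivalent: each says that simultaneous conjugation has
finitely many orbits on $(k+l)$-tuples. We do not know whether they are equivalent for all
finitely presented monoids.

\begin{thebibliography}{99}

\bibitem{AR23}
T.~Aird and D.~Ribeiro.
Plactic-like monoids arising from meets and joins of stalactic and taiga congruences.
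arXiv:2309.10184, 2023.

\bibitem{CF69}
P.~Cartier and D.~Foata.
\emph{Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem{GR05}
P.~Gallagher and N.~Ru\v{s}kuc.
Generation of diagonal acts of some semigroups of transformations and relations.
\emph{Bull. Austral. Math. Soc.} 72:139--146, 2005.

\bibitem{Gir23}
S.~Giraudo.
Clones of pigmented words and realizations of special classes of monoids.
arXiv:2305.18115, 2023.

\bibitem{HZL26}
B.~B. Han, W.~T. Zhang, and Y.~F. Luo.
Representations and identities of involution Plactic-like monoids arising from the meet of
the stalactic congruence and its dual.
arXiv:2603.17473, 2026.

\bibitem{HNT08}
F.~Hivert, J.-C. Novelli, and J.-Y. Thibon.
Commutative combinatorial Hopf algebras.
\emph{J. Algebraic Combin.} 28, 2008.

\bibitem{JL18}
M.~Jackson and E.~W.~H. Lee.
Monoid varieties with extreme properties.
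\emph{Trans. Amer. Math. Soc.} 370, 2018. arXiv:1511.08239.

\bibitem{Lan03}
E.~Landau.
\"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante.
\emph{Math. Ann.} 56, 1903.

\bibitem{Lee18}
E.~W.~H. Lee.
A sufficient condition for the absence of irredundant bases.
\emph{Houston J. Math.} 44(2), 2018.

\bibitem{Per69}
P.~Perkins.
Bases for equational theories of semigroups.
\emph{J. Algebra} 11, 1969.

\bibitem{RRT01}
E.~F. Robertson, N.~Ru\v{s}kuc, and M.~R. Thomson.
On diagonal acts of monoids.
\emph{Bull. Austral. Math. Soc.} 63, 2001.

\bibitem{Sap15a}
O.~Sapir.
Non-finitely based monoids.
\emph{Semigroup Forum} 90, 2015. arXiv:1402.5409.

\bibitem{Sap15b}
O.~Sapir.
Finitely based monoids.
\emph{Semigroup Forum} 90, 2015. arXiv:1402.5136.

\end{thebibliography}

\end{document}
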